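\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ft}{\widehat}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\FB}{\widehat{b}^{s}_{p,q}}

\begin{document}

\title[Brownian motion and one variance identity]
{Modulation spaces, Brownian motion, and one variance identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'enyi and Oh determined which modulation, Wiener amalgam and
Fourier-Besov spaces on the circle contain the Brownian loop, and
showed that its norm has a Gaussian tail in each such space. We derive
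both results, for all indices and including the endpoint, from one
identity for the variances of dyadic averages. The proof is
self-contained. It does not invoke the strong law of large numbers,
Fernique's theorem, Gaussian concentration or hypercontractivity, and it
needs only pairwise independence of the Fourier coefficients. We also
recover the corresponding abstract Wiener spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Feichtinger \cite{Fei} introduced modulation spaces to measure a
function through its pieces on frequency intervals of equal length.
Together with the Wiener amalgam spaces, they are now standard tools of
time-frequency analysis \cite{Gr}. On the circle both scales reduce to
Fourier-Lebesgue spaces, and in this form they enter the study of
dispersive equations with random data. Constructions of invariant
measures, such as those of Bourgain \cite{Bou} and Oh \cite{Oh}, need a
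space that contains almost every initial datum. They also need a
bound on the probability that the norm of the datum is large.

For Brownian motion in the classical Besov spaces, the sharp regularity
goes back to Ciesielski, Kerkyacharian and Roynette
\cite{Cie,CKR,Roy}. Hyt\"onen and Veraar \cite{HV} gave a more direct
proof, valid in Banach spaces, and Mies \cite{Mies} has recently found
the exact limit of the Besov-Orlicz modulus. The spaces considered here
were treated by B\'enyi and Oh \cite{BO}, and Veraar \cite{Ver} obtained
parallel results for white noise on $\T^d$. For random wavelet series
with general independent coefficients, Horst, Jahn and Voigtlaender
\cite{HJV} study both Besov regularity and exponential moments of the
norm.

This note gives a short proof of the main theorem of \cite{BO}, which is
Theorem~\ref{main} below, together with the large deviation estimates
that accompany it. The statements are not new. The point is that both
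follow from Lemma~\ref{key}, whose proof consists of summing a geometric
series of variances. Subsection~\ref{known} compares this with the
earlier arguments and says what is borrowed from them. The separate
discussions in \cite{BO} of the classical Besov spaces and of the
passage from the circle to intervals are not revisited.

\subsection{Function spaces on the circle}

Let $\T=\R/2\pi\Z$ carry normalized Lebesgue measure, and put
$\jb{n}=(1+n^2)^{1/2}$. Throughout, $s\in\R$ and $1\le p,q\le\infty$.
Fix a nonzero, finitely supported window $\psi:\Z\to\C$, and let
$\psi(D-n)$ be the Fourier multiplier with symbol $\psi(\cdot-n)$. The
\emph{modulation}, \emph{Wiener amalgam} and \emph{Fourier-Lebesgue}
norms of a distribution $f$ are
\begin{align*}
\|f\|_{M^{p,q}_s}&=\big\|\,\|\jb{n}^s\psi(D-n)f\|_{L^p(\T)}\big\|_{\ell^q_n},\\
\|f\|_{W^{p,q}_s}&=\big\|\,\|\jb{n}^s\psi(D-n)f\|_{\ell^q_n}\big\|_{L^p(\T)},\\
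\|f\|_{\mathcal FL^{s,q}}&=\|\jb{n}^s\ft f(n)\|_{\ell^q_n}.
\end{align*}
Set $I_{-1}=\{0\}$ and $I_j=\{n\in\Z:2^j\le|n|<2^{j+1}\}$ for $j\ge0$,
so that $\#I_j=2^{j+1}$. The \emph{Fourier-Besov} norm is
\begin{equation}\label{FBnorm}
\|f\|_{\FB}=\big\|\,\|\jb{n}^s\ft f(n)\|_{\ell^p(I_j)}\big\|_{\ell^q(j\ge-1)}.
\end{equation}
Smooth dyadic cutoffs give an equivalent norm. It is also known
\cite{RSTT} that
\begin{equation}\label{same}
M^{p,q}_s=W^{p,q}_s=\mathcal FL^{s,q}=\ft b^s_{q,q}
\end{equation}
with equivalent norms. Both facts are checked in Appendix~\ref{app}.
Constants implicit in $\lesssim$ and $\sim$ are deterministic and depend
only on the indices and the cutoffs.

\subsection{The Brownian loop}

Let $g$ be a complex random variable whose real and imaginary parts are
independent standard Gaussians. Then $|g|^2$ is exponential with mean
$2$, so
\begin{equation}\label{moments}
\E|g|^{2k}=2^kk!,\qquad k=1,2,\dots.
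\end{equation}
As in \cite{BO}, the mean zero complex Brownian loop is given, up to
normalization, by the Fourier-Wiener series \cite{Kah}
\begin{equation}\label{FW}
u(t)=\sum_{n\ne0}\frac{g_n}{n}\,e^{int},
\end{equation}
where the $g_n$ are independent copies of $g$.

\section{Regularity of the Brownian loop}

\subsection{Earlier arguments}\label{known}

Both \cite{BO} and \cite[Section 4]{Ver} reduce the regularity problem
to averages of $|g_n|^p$ over dyadic blocks, and we do the same. They
apply the strong law of large numbers to these averages and then go
through the ranges of indices. The tails require a second argument. In
\cite{BO} it has three parts: abstract Wiener spaces and Fernique's
theorem \cite{Fer} away from the endpoint, Cram\'er's bound at the
endpoint for $p\le2$, and Wick expansions with hypercontractivity at the
endpoint for $p>2$. Veraar's route is shorter, and gives concentration
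about the median as well, but it rests on the general theory of Gaussian
vectors \cite[Chapter 3]{LT}.

The closest precedent for our lemma is the proof of
\cite[Theorem 4.1]{HV}. There the variance of a dyadic average of $p$-th
powers of Brownian increments is estimated, with attention to its
dependence on $p$. Chebyshev's inequality and the Borel-Cantelli lemma
then give almost sure regularity, while exponential integrability is
obtained afterwards from \cite{LT}.

We add up the variances instead. This bounds the moment of order $2k$ of
the largest $\ell^k$ average by twice the same moment of \emph{one}
coefficient. Since $\ell^k$ averages increase with $k$, the bound
controls all high moments of a fixed norm, and no second argument is
needed.

\subsection{Dyadic averages and the main theorem}

We follow the convention of \cite{BO} that, for $r=\infty$, the condition
$(s-1)r<-1$ means $s<1$.

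\begin{theorem}[{\cite[Theorem 2.1]{BO}}]\label{main}
For each space $X$ below, the event $\{u\in X\}$ has probability one if
the stated condition holds, and probability zero if it fails.
\begin{itemize}
\item[(a)] $X=M^{p,q}_s$ with $q<\infty$: the condition is $(s-1)q<-1$.
\item[(b)] $X=M^{p,\infty}_s$: the condition is $s<1$.
\item[(c)] $X=\FB$ with $q<\infty$: the condition is $(s-1)p<-1$.
\item[(d)] $X=\ft b^s_{p,\infty}$ with $p<\infty$: the condition is
$(s-1)p\le-1$.
\end{itemize}
\end{theorem}

By \eqref{same}, parts (a) and (b) also cover $W^{p,q}_s$ and
$\mathcal FL^{s,q}$, and part (b) covers $\ft b^s_{\infty,\infty}$. The
quantitative counterpart is the following.

\begin{theorem}[{\cite[Theorem 2.5]{BO}}]\label{LDE}
Suppose that $X$ is one of these spaces and that the corresponding
condition holds. Then there is $c=c(X)>0$ such that
\[
\Pr\big(\|u\|_X>K\big)<e^{-cK^2}
\]
for all sufficiently large $K$. This includes the endpoint space
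$\ft b^s_{p,\infty}$ with $p<\infty$ and $(s-1)p=-1$.
\end{theorem}

For $j\ge0$, define
\[
a_j(p)=\bigg(\frac1{\#I_j}\sum_{n\in I_j}|g_n|^p\bigg)^{1/p},
\qquad a_j(\infty)=\max_{n\in I_j}|g_n|.
\]
By H\"older's inequality, $a_j(p)$ is nondecreasing in $p$.

\begin{lemma}\label{key}
Let $k\ge1$ be an integer and put $S_k=\sup_{j\ge0}a_j(k)$. Then
\[
\lim_{j\to\infty}a_j(k)=\|g\|_{L^k(\Omega)}\quad\text{a.s.},
\qquad\text{and}\qquad
\E S_k^{2k}\le2\,\E|g|^{2k}.
\]
\end{lemma}

\begin{proof}
Let $m=\E|g|^k$ and $V=\sum_{j\ge0}(a_j(k)^k-m)^2$. Since $a_j(k)^k$ is
the mean of $2^{j+1}$ independent copies of $|g|^k$,
\begin{equation}\label{identity}
\E V=\sum_{j\ge0}2^{-j-1}\operatorname{Var}\big(|g|^k\big)
=\E|g|^{2k}-m^2.
\end{equation}
Thus the series $V$ converges almost surely, and its terms tend to zero.
This is the first claim. For the second, take expectations in
$S_k^{2k}\le2m^2+2V$.
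\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{same} it suffices to consider $\FB$. Put $\s=s-1+1/p$. The
theorem asserts that $u\in\FB$ almost surely if
\begin{equation}\label{good}
\s<0,\qquad\text{or}\qquad \s=0\ \text{ and }\ p<q=\infty,
\end{equation}
and that $u\notin\FB$ almost surely otherwise. Since
$\jb{n}^s/|n|\sim2^{(s-1)j}$ on $I_j$, we have
\begin{equation}\label{norm}
\|u\|_{\FB}\sim\big\|2^{\s j}a_j(p)\big\|_{\ell^q(j\ge0)}.
\end{equation}

Assume \eqref{good}. We claim that there are constants $C$ and $k_0$,
depending only on $s,p,q$, such that
\begin{equation}\label{dom}
\|u\|_{\FB}\le C\,S_k\qquad\text{for every integer }k\ge k_0.
\end{equation}
If $\s=0$ and $p<q=\infty$, this holds because $a_j(p)\le a_j(k)$ for
$k\ge p$. If $\s<0$, use $a_j(p)\le a_j(\infty)\le2^{(j+1)/k}a_j(k)$ to
get
\begin{equation}\label{decay}
2^{\s j}a_j(p)\le2^{1+\s j/2}S_k\qquad\text{for }k\ge2/|\s|,
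\end{equation}
and sum in $j$. This proves \eqref{dom}, and $S_k<\infty$ almost surely
by Lemma~\ref{key}.

Assume that \eqref{good} fails. Then either $(2^{\s j})_{j\ge0}\notin\ell^q$,
or $\s=0$ and $p=q=\infty$. In the first case \eqref{norm} is almost
surely infinite, because $a_j(p)\ge a_j(1)\to\E|g|>0$. In the second
case, almost surely,
\[
\sup_ja_j(\infty)\ge\sup_k\lim_{j\to\infty}a_j(k)
=\sup_k\|g\|_{L^k(\Omega)}=\infty .\qedhere
\]
\end{proof}

\section{Large deviation estimates}

\subsection{From moments to tails}

What makes \eqref{dom} useful here is that $C$ does not depend on $k$. It
remains to optimize Markov's inequality in the standard way; compare
\cite[Lemma 4.5]{Tz}.

\begin{proof}[Proof of Theorem \ref{LDE}]
By \eqref{same}, we may take $X=\FB$ with indices satisfying
\eqref{good}. For $k\ge k_0$, \eqref{dom}, Lemma~\ref{key} and
\eqref{moments} give
\[
\Pr\big(\|u\|_X>K\big)\le\frac{C^{2k}\,2^{k+1}k!}{K^{2k}}
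\le2\Big(\frac{2C^2k}{K^2}\Big)^k .
\]
Choose $k=\lfloor K^2/(4C^2)\rfloor$, which is at least $k_0$ for large
$K$. The right side is then at most
$2^{1-k}\le4\cdot2^{-K^2/(4C^2)}$. Since $\log2>1/2$, this is less than
$e^{-K^2/(8C^2)}$ for large $K$.
\end{proof}

\begin{remark}
Identity \eqref{identity} needs only pairwise independence. Hence the
proofs of both theorems apply whenever the $g_n$ are pairwise
independent copies of an unbounded random variable $g$ with
$\E|g|^{2k}\le(Ak)^k$ for some $A$ and all $k\ge1$. In this generality,
theorems about Gaussian vectors are not available.
\end{remark}

\begin{remark}
The fractional and higher-dimensional variants mentioned in \cite{BO}
concern the series $\sum_{n\in\Z^d\setminus\{0\}}|n|^{-\alpha}g_ne^{in\cdot t}$.
The dyadic shells in $\Z^d$ satisfy $2^{j+1}\le\#I_j\sim2^{jd}$. So
\eqref{identity} becomes an upper bound, and Lemma~\ref{key} is
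unchanged. Formula \eqref{norm} holds with $\s=s-\alpha+d/p$, and
\eqref{decay} holds up to a dimensional constant for $k\ge2d/|\s|$. The
criterion is therefore again \eqref{good}, with Gaussian tails whenever
it is met.
\end{remark}

\subsection{Abstract Wiener spaces}

The proofs above did not use abstract Wiener spaces, but \eqref{decay}
also recovers this part of \cite{BO}. Let $H$ be the real Hilbert space
of complex mean zero functions in $H^1(\T)$, with inner product
$\operatorname{Re}\sum_nn^2\ft f(n)\overline{\ft h(n)}$. A norm on $H$ is
\emph{measurable} in the sense of Gross \cite{Gross} if, for each
$\eps>0$, there is a finite-dimensional subspace $F\subset H$ such that
\[
\Pr\Big(\Big\|\sum_{l=1}^N\gamma_lh_l\Big\|>\eps\Big)<\eps
\]
for all orthonormal $h_1,\dots,h_N\in F^\perp$. Here the $\gamma_l$ are
independent standard real Gaussians. By definition, $H$ and its
completion in such a norm form an abstract Wiener space.

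\begin{theorem}[{\cite[Theorem 3.2]{BO}}]
If $(s-1)p<-1$, the norm of $\FB$ is measurable on $H$. If $(s-1)q<-1$,
so are the norms of $M^{p,q}_s$, $W^{p,q}_s$ and $\mathcal FL^{s,q}$.
\end{theorem}

\begin{proof}
By \eqref{same} we need only treat $\|\cdot\|=\|\cdot\|_{\FB}$ with
$\s<0$. This norm is finite on $H$, since $|\ft h(n)|\le\|h\|_H/|n|$. Let
$F$ consist of the trigonometric polynomials in $H$ of degree less than
$2^J$, and let $w$ be the part of \eqref{FW} with $|n|\ge2^J$. Summing
\eqref{decay} over $j\ge J$ and applying Lemma~\ref{key} gives
$\E\|w\|\lesssim2^{\s J/2}$.

Given orthonormal $h_1,\dots,h_N\in F^\perp$, put
\[
\gamma_l=\operatorname{Re}\sum_{n\ne0}n\,\overline{\ft h_l(n)}\,g_n,
\qquad v=\sum_{l=1}^N\gamma_lh_l .
\]
The $\gamma_l$ are independent standard real Gaussians. They are jointly
Gaussian with the $g_n$, and $\E[g_n\gamma_l]=n\ft h_l(n)$. Hence
$\ft v(n)=\E[\ft w(n)\mid\gamma_1,\dots,\gamma_N]$ for every $n$, both
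sides being zero when $|n|<2^J$. Jensen's inequality on finitely many
blocks, followed by monotone convergence, yields
$\E\|v\|\le\E\|w\|\lesssim2^{\s J/2}$. Take $J$ large and apply Markov's
inequality.
\end{proof}

\appendix

\section{Equivalence of the norms}\label{app}

We first prove \eqref{same}. Its last equality is immediate from
\eqref{FBnorm}. Choose $m_0$ with $\psi(m_0)\ne0$. Since
$\psi(D-n)f=\sum_m\psi(m)\ft f(n+m)e^{i(n+m)t}$, we have
\begin{gather*}
|\psi(m_0)\ft f(n+m_0)|\le\|\psi(D-n)f\|_{L^1},\\
\|\psi(D-n)f\|_{L^\infty}\le\sum_m|\psi(m)\ft f(n+m)|.
\end{gather*}
Multiply by $\jb{n}^s$ and take $\ell^q$ norms. As
$\jb{n+m}\sim\jb{n}$ for $m$ in the support of $\psi$, this gives
\[
\|f\|_{M^{\infty,q}_s}\lesssim\|f\|_{\mathcal FL^{s,q}}
\lesssim\|f\|_{M^{1,q}_s}.
\]
By the inequalities of H\"older and Minkowski, both $\|f\|_{M^{p,q}_s}$
and $\|f\|_{W^{p,q}_s}$ lie between $\|f\|_{M^{1,q}_s}$ and
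$\|f\|_{M^{\infty,q}_s}$. This proves \eqref{same}.

The definition of $\FB$ in \cite{BO} uses a dyadic partition of unity
$(\varphi_l)_{l\ge0}$ in place of the indicators $\mathbf 1_{I_j}$. The
$\varphi_l$ are uniformly bounded, and $\varphi_l$ vanishes on $I_j$
unless $|l-j|\le1$. Thus, on $\Z$,
\[
|\varphi_l|\lesssim\sum_{j:\,|l-j|\le1}\mathbf 1_{I_j},
\qquad
\mathbf 1_{I_j}\le\sum_{l:\,|l-j|\le1}|\varphi_l|.
\]
The triangle inequality in $\ell^q(\ell^p)$ now shows that the resulting
norm is equivalent to \eqref{FBnorm}.

\end{document}
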